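\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\subjclass{53A10, 53C42, 58E20}

\begin{document}

\title[Gauss images of embedded minimal hypersurfaces]{Gauss images of embedded minimal hypersurfaces via a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closure of the Gauss image of a non-flat properly embedded minimal hypersurface in $\R^{m+1}$ cannot be touched from outside by a hypersurface of $S^m$ whose first $m-2$ mean curvatures are positive. For $m=2$ this is Osserman's theorem for such surfaces, and for $m=3$ it says that the omitted set is mean convex. The number $m-2$ is optimal. We deduce curvature estimates and Bernstein theorems for embedded minimal hypersurfaces with Gauss image in a compact subset of an arbitrary convex supporting set, and for a larger class of sets, without assuming volume growth, a Poincar\'e inequality, stability or properness. We also extend a theorem of Solomon from area-minimizing hypersurfaces to embedded ones of Euclidean volume growth.
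\end{abstract}

\maketitle

\section{Introduction}

Osserman \cite{os} proved that the Gauss image of a complete non-flat minimal surface in $\R^3$ is dense in $S^2$. For hypersurfaces $M^m\subset\R^{m+1}$ with $m\ge3$ density fails, as cylinders show, and one asks instead which subsets of $S^m$ can contain the Gauss image. The main tool has been convexity. The Gauss map $\gamma$ is harmonic \cite{rv}, so it pulls convex functions back to subharmonic ones. Following Gordon \cite{go}, a set is called \emph{convex supporting} if each of its compact subsets has a neighborhood carrying a strictly convex function. Since $M$ is not compact, the maximum principle has to be replaced by a Harnack inequality, and this requires hypotheses on $M$. They hold automatically when $\gamma(M)$ lies in a compact subset of an open hemisphere, which is the case of Moser's theorem \cite{mo}.

Jost--Xin--Yang \cite{jxy} showed that the complement of a closed half-equator $\ol S^{m-1}_+$ is a maximal open convex supporting set. They proved that a complete embedded minimal hypersurface whose Gauss image omits a neighborhood of $\ol S^{m-1}_+$ is flat, provided it has Euclidean volume growth and satisfies a Neumann--Poincar\'e inequality. Yang \cite{ya} used the generalized longitude function to treat simply connected subsets of $S^m\setminus S^{m-2}$, weakened the Poincar\'e inequality, and allowed the Gauss image to approach $S^{m-2}$ slowly. For the half-equator, Ding \cite{di} removed the Poincar\'e inequality and kept the volume growth. Earlier, Solomon \cite{so} had shown that an area-minimizing hypersurface whose regular part has vanishing first Betti number is flat if its Gauss image omits a neighborhood of $S^{m-2}$.

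These results leave two questions. The first was raised in \cite{ya}: is there a Bernstein theorem for other convex supporting sets? One would like it for all of them, with no analytic hypotheses on $M$. The second is whether convexity is the right condition at all. It is not so for $m=2$, where any omitted open set suffices.

We answer both for embedded hypersurfaces. Throughout, $m\ge2$, hypersurfaces are connected, two-sided and without boundary, and \emph{embedded} means injectively immersed. We write $B$ for the second fundamental form, $B_R(p)$ for intrinsic balls, and $\sigma_k$ for the elementary symmetric functions.

A $C^2$ domain $D\subset S^m$ \emph{supports} a closed set $K$ at $\xi$ if $\xi\in K\cap\partial D$ and $K\cap U\subset\ol D$ for some neighborhood $U$ of $\xi$. The principal curvatures $\kappa_1,\dots,\kappa_{m-1}$ of $\partial D$ are signed so that they are positive for small geodesic balls.

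\begin{thm}\label{t1}
Let $M^m\subset\R^{m+1}$ be a complete embedded non-flat minimal hypersurface which is proper or has bounded curvature. Then no domain supports $\ol{\gamma(M)}$ at a point where the principal curvatures of its boundary satisfy
\begin{equation}\label{gar}
\sigma_1(\kappa)>0,\ \dots,\ \sigma_{m-2}(\kappa)>0 .
\end{equation}
\end{thm}

For $m=2$ condition (\ref{gar}) is empty. Every non-empty closed proper subset of $S^2$ is supported by the complement of a disc, so $\gamma(M)$ is dense. For $m=3$ the theorem says that $S^3\setminus\ol{\gamma(M)}$ is mean convex in the barrier sense. Strict convexity would amount to adding $\sigma_{m-1}(\kappa)>0$ to (\ref{gar}). Thus the correct condition lies exactly one step below convexity: the Appendix shows that $m-2$ cannot be lowered.

The hypothesis of properness or bounded curvature disappears in the global consequences.

\begin{thm}\label{t2}
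Let $K\subset S^m$ be compact. Suppose that on a neighborhood of $K$ there is a $C^2$ function whose Hessian has eigenvalues satisfying $\sigma_1,\dots,\sigma_{m-1}>0$. This holds in particular if $K$ lies in a convex supporting set. Then there is a constant $C=C(K)$ such that every embedded minimal hypersurface $M\subset\R^{m+1}$ with $\gamma(M)\subset K$ satisfies
\begin{equation}\label{est}
|B|(p)\le C R^{-1}\qquad\text{whenever $\ol{B_R(p)}$ is compact.}
\end{equation}
If $M$ is complete, it is a hyperplane.
\end{thm}

No area bound enters (\ref{est}). Theorem \ref{t2} settles the Bernstein part of Yang's question, and it contains the Euclidean Bernstein theorems of \cite{jxy} and \cite{di} as special cases. The next statement concerns sets which may contain great circles, and which therefore carry no strictly convex function.

\begin{cor}\label{c1}
The closure of the Gauss image of a complete embedded non-flat minimal hypersurface in $\R^4$ meets every closed immersed minimal surface in $S^3$.
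\end{cor}

With one further estimate we can remove the minimizing hypothesis from Solomon's theorem for smooth hypersurfaces. Here the omitted set has codimension two.

\begin{thm}\label{t3}
Let $M^m\subset\R^{m+1}$ be a complete embedded minimal hypersurface with Euclidean volume growth and $H^1(M;\R)=0$. If $\gamma(M)$ omits a neighborhood of a great sphere $S^{m-2}$, then $M$ is a hyperplane.
\end{thm}

The proof of Theorem \ref{t1} uses no Harnack inequality. We call a point at which $\ol{\gamma(M)}$ is supported as in (\ref{gar}) a peak point; the precise definition is in Section \ref{s2}. There we show that a peak point is never isolated among peak points. In Section \ref{s3} we show that two peak points which are neither equal nor antipodal force $M$ to cross itself. The two facts together prove the theorem.

Several ideas come from elsewhere. The first step rests on the subharmonicity of a power less than one of the gradient of a harmonic function, due to Stein--Weiss \cite{sw}. The second is a doubling of variables in the manner of Ishii--Lions \cite{il}. Two-point functions were used to exploit embeddedness by Andrews \cite{an} and Brendle \cite{br}, and Neel \cite{ne} coupled Brownian motions on two minimal surfaces to prove intersection theorems. Assimos--Jost \cite{aj} used local convex barriers in the target for harmonic maps from compact manifolds, and through tangent cones for graphs of bounded slope. Theorem \ref{t1} can be read as a barrier principle of this kind at infinity.

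The constant in (\ref{est}) comes from a compactness argument, so we do not recover the explicit $\log\log R$ growth rate of \cite{ya}. We do not know whether Theorems \ref{t1} and \ref{t2} hold in this generality for immersions.

\section{Peak points on spheres}\label{s2}

Let $Q$ be a symmetric bilinear form on an $n$-dimensional Euclidean space, identified with a symmetric endomorphism. We call $Q$ \emph{admissible} if its eigenvalues satisfy $\sigma_1,\dots,\sigma_{n-1}>0$. For $n=1$ this is no condition. The reason for the definition is the following.

\begin{lem}\label{l1}
$Q$ is admissible if and only if $\tr(QA^2)>0$ for every non-zero trace-free symmetric $A$. If $\sigma_1,\dots,\sigma_{n-1}\ge0$, then $Q+\ep I$ is admissible for every $\ep>0$.
\end{lem}

\begin{proof}
In a basis of eigenvectors of $Q$, with eigenvalues $\lambda_i$,
$$\tr(QA^2)=\sum_i\lambda_iA_{ii}^2+\sum_{i<j}(\lambda_i+\lambda_j)A_{ij}^2 .$$
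Let $Q_0$ be the restriction of the form $\sum\lambda_ix_i^2$ to the hyperplane $\sum x_i=0$. If $Q_0$ is positive definite, then $\lambda_i+\lambda_j>0$ for $i\ne j$. Hence the stated inequality is equivalent to $Q_0>0$.

The determinant of the restriction of a symmetric matrix to a hyperplane equals the value of its adjugate on the unit normal. Therefore
$$\det(tI+Q_0)=\frac1n\sum_i\prod_{j\ne i}(t+\lambda_j)=\frac1n\sum_{k=0}^{n-1}(n-k)\,\sigma_k(\lambda)\,t^{n-1-k}.$$
This polynomial is monic and has real roots. Its roots are all negative if and only if its coefficients are all positive, and they are non-positive if its coefficients are non-negative. Both assertions follow.
\end{proof}

In particular admissibility is an open condition. It is preserved by adding any form $Q'$ such that $\tr(Q'A^2)\ge0$ for all trace-free symmetric $A$.

To include multi-valued functions such as the longitude, we fix a connected Riemannian manifold $N$ with a local isometry $\pi:N\to S^m$. We identify small balls in $N$ with their images. Except in the proof of Theorem \ref{t3}, $N$ will be $S^m$ itself.

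Let $X:M\to\R^{m+1}$ be a minimal immersion with unit normal $\nu$. From now on $\gamma:M\to N$ denotes a lift of the Gauss map, so that $\pi\circ\gamma=\nu$. The differential $A=d\nu$ is a trace-free symmetric endomorphism of $T_pM=T_{\nu(p)}S^m$. Since $\gamma$ is harmonic, every $C^2$ function $F$ on an open subset of $N$ satisfies
\begin{equation}\label{comp}
\Delta(F\circ\gamma)=\tr\big((\Hess F)A^2\big).
\end{equation}
So $F\circ\gamma$ is subharmonic wherever $\Hess F$ is admissible.

\begin{defi}
A point $\xi$ of a closed set $K\subset N$ is a \emph{peak point} of $K$ if there is a $C^2$ function $F$ near $\xi$ such that $\Hess F(\xi)$ is admissible and $F|_K$ has a local maximum at $\xi$.
\end{defi}

As for convex functions (compare \cite[Lemma 2.1]{jxy}), only the level set of $F$ matters.

\begin{lem}\label{l2}
Let $f$ be $C^2$ near $\xi\in K$, with $df(\xi)\ne0$. Suppose that $f|_K$ has a local maximum at $\xi$, and that the restriction of $\Hess f(\xi)$ to $\ker df(\xi)$ is admissible. Then $\xi$ is a peak point of $K$.
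\end{lem}

\begin{proof}
Put $F=e^{\lambda f}$. At $\xi$,
$$\tr\big((\Hess F)A^2\big)=\lambda e^{\lambda f}\Big(\tr\big((\Hess f)A^2\big)+\lambda|A\nabla f|^2\Big).$$
Let $A$ be trace-free and symmetric with $|A|=1$. If $A\nabla f=0$, then $A$ is a trace-free endomorphism of $\ker df$, and the first term in the bracket is positive by Lemma \ref{l1}. By compactness, for large $\lambda$ the bracket is positive for all such $A$.
\end{proof}

Let $\xi$ be a peak point of $K$ with function $F$, and let $t$ be the distance from $\xi$. For small $\mu>0$ put
$$G=F(\xi)-F+\mu t^2 .$$
For all sufficiently small $\rho>0$ we then have, with a constant $C$,
\begin{equation}\label{G}
\begin{aligned}
&-\Hess G\ \text{ is admissible on }\{t\le\rho\},\\
&\mu t^2\le G\le Ct\ \text{ on }K\cap\{t\le\rho\}.
\end{aligned}
\end{equation}

\begin{pro}\label{p1}
Let $K\subset N$ be closed and connected, with more than one point. Then every neighborhood of a peak point of $K$ contains another peak point of $K$.
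\end{pro}

\begin{proof}
Let $\xi,t,G$ be as above. Take $\rho$ so small that (\ref{G}) holds and $t\cot t\ge(m-1)/m$ for $0<t\le\rho$. Put $a=1-1/m$ and $e=\nabla t$. From $\Hess t=\cot t\,(g-dt\otimes dt)$ we get
$$\tr\big((\Hess t^a)A^2\big)=a\,t^{a-2}\Big(t\cot t\,\big(|A|^2-|Ae|^2\big)-\frac1m|Ae|^2\Big).$$
Every eigenvalue $\alpha$ of a trace-free symmetric $A$ satisfies $\alpha^2\le\frac{m-1}m|A|^2$. Hence $|A|^2-|Ae|^2\ge|Ae|^2/(m-1)$, and the expression above is non-negative. Therefore, for every $\lambda>0$, the function
$$H=t^a-\lambda G$$
has admissible Hessian on $\{0<t\le\rho\}$.

Choose $\lambda$ with $\rho^a<\lambda\mu\rho^2$. By (\ref{G}), $H<0$ on $K\cap\{t=\rho\}$. The point $\xi$ is not isolated in $K$, and $H\ge t^a-\lambda Ct$ on $K\cap\{t\le\rho\}$. As $a<1$, the function $H$ is positive somewhere on this compact set. Since $H(\xi)=0$, its maximum there is attained at a point with $0<t<\rho$. That point is a peak point.
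\end{proof}

\section{A two-point maximum principle}\label{s3}

We shall minimize a function of $X(p)-X(q)$ over pairs of points whose normals lie near two independent directions. The following test function is adapted to these directions.

\begin{lem}\label{l3}
Let $\xi_1,\xi_2\in S^m$ be linearly independent. There are constants $\rho_0,c_0>0$ and a function $\phi:\R^{m+1}\to[0,\infty)$, homogeneous of degree $\frac12$, smooth and positive away from $0$, with the following property. If $x\ne0$ and $\nu_i\in S^m$ is within distance $\rho_0$ of $\xi_i$ for $i=1,2$, then there are orthonormal bases $\{e_\alpha\}$ of $\nu_1^\perp$ and $\{f_\alpha\}$ of $\nu_2^\perp$ such that
\begin{equation}\label{test}
\sum_{\alpha=1}^mD^2\phi(x)(e_\alpha-f_\alpha,\,e_\alpha-f_\alpha)\le-c_0\,\phi(x)^{-3}.
\end{equation}
\end{lem}

\begin{proof}
On $\R^3\setminus\{0\}$ consider
$$\Phi(s)=\sum_{j=1}^3\big(s_j^2+\ep|s|^2\big)^{1/4}.$$
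We claim that for small $\ep>0$,
\begin{equation}\label{conc}
\partial_i^2\Phi(s)\le-\tfrac18\qquad\text{whenever }|s_i|=\max_j|s_j|=1 .
\end{equation}
We use the formula
$$\frac{d^2}{d\tau^2}(\alpha\tau^2+\beta)^{1/4}=\frac\alpha2(\alpha\tau^2+\beta)^{-7/4}\Big(\beta-\frac\alpha2\tau^2\Big)$$
with $\tau=s_i$. For the term $j=i$ we have $\alpha=1+\ep$ and $0\le\beta\le2\ep$, so its contribution is $-\frac14+O(\ep)$. For each other term $\alpha=\ep$ and $\alpha\tau^2+\beta\ge\ep$, so its contribution is at most $\frac12\ep^{1/4}$. This proves (\ref{conc}). Fix such an $\ep$, let $C_0$ be the maximum of $|\partial_1^2\Phi|$ on $\{\max_j|s_j|=1\}$, and put $\Lambda=(2C_0+1)^{1/2}$.

Let $L=\xi_1^\perp\cap\xi_2^\perp$, and let $a_i$ be a unit vector in $\xi_i^\perp\cap L^\perp$. The vectors
$$v_1=a_1-a_2,\qquad v_2=a_1+a_2$$
form a basis of $L^\perp$. Write $x=s_1v_1+s_2v_2+z$ with $z\in L$, put $s_3=\Lambda|z|$, and define
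$$\phi(x)=\Phi(s_1,s_2,s_3),\qquad\phi(0)=0 .$$
Only $s_3^2$ occurs in $\Phi$, so $\phi$ is smooth away from $0$.

Both sides of (\ref{test}) are homogeneous of degree $-\frac32$. So we may assume that $x$ lies in the compact set $S=\{\max_j|s_j|=1\}$. First let $\nu_i=\xi_i$. Choose an orthonormal basis $l_2,\dots,l_m$ of $L$, with $l_2=z/|z|$ if $z\ne0$, and take $\{e_\alpha\}=\{a_1,l_2,\dots,l_m\}$. There are three cases.
\begin{itemize}
\item If $|s_1|=1$, take $\{f_\alpha\}=\{a_2,l_2,\dots,l_m\}$. The sum in (\ref{test}) is $\partial_1^2\Phi\le-\frac18$.
\item If $|s_2|=1$, take $\{f_\alpha\}=\{-a_2,l_2,\dots,l_m\}$. The sum is $\partial_2^2\Phi\le-\frac18$.
\item If $s_3=1$, take $\{f_\alpha\}=\{a_2,-l_2,l_3,\dots,l_m\}$. The sum is
$$\partial_1^2\Phi+4\Lambda^2\partial_3^2\Phi\le C_0-\tfrac12\Lambda^2=-\tfrac12 .$$
\end{itemize}
If $\nu_i$ is close to $\xi_i$, apply to these bases rotations close to the identity which carry $\xi_i$ to $\nu_i$. Since $D^2\phi$ is bounded on $S$, the sum remains at most $-\frac1{16}$ when $\rho_0$ is small. Now take $c_0=\frac1{16}\min_S\phi^3$.
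\end{proof}

We say that an immersion $X$ \emph{crosses itself} if there are points $p,q$ with $X(p)=X(q)$ and $\nu(p)\ne\pm\nu(q)$. An embedding does not cross itself.

\begin{pro}\label{p2}
Let $X:M^m\to\R^{m+1}$ be a minimal immersion. Suppose that $M$ carries a smooth function $\psi\ge0$ with compact sublevel sets and $\Delta\psi\le1$. If $\ol{\gamma(M)}$ has two peak points $\xi_1,\xi_2$ such that $\pi(\xi_1)$ and $\pi(\xi_2)$ are linearly independent, then $X$ crosses itself.
\end{pro}

\begin{proof}
Apply Lemma \ref{l3} to $\pi(\xi_1),\pi(\xi_2)$. Let $t_i,G_i$ be the functions in (\ref{G}) for the point $\xi_i$ of $K=\ol{\gamma(M)}$; we may use the same $\mu$ and $\rho$ for both. Take $\rho\le\rho_0$ so small that any two unit vectors within $\rho$ of $\pi(\xi_1)$ and $\pi(\xi_2)$, respectively, are linearly independent. Put
$$M_i=\{p\in M:\ t_i(\gamma(p))\le\rho\},\qquad u_i=G_i\circ\gamma,\qquad\delta=\mu\rho^2 .$$
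The set $M_i$ is closed. On it $u_i\ge0$, and $\inf_{M_i}u_i=0$ because $\xi_i\in\ol{\gamma(M)}$. A point of $M_i$ with $u_i<\delta$ is an interior point of $M_i$, and $\Delta u_i\le0$ there by (\ref{comp}) and (\ref{G}).

Choose $(p_0,q_0)\in M_1\times M_2$ with $u_1(p_0)+u_2(q_0)<\delta/3$. Next choose $\ep>0$ with $\ep\,\phi(X(p_0)-X(q_0))<\delta/3$. Finally choose $\tau>0$ with
\begin{equation}\label{tau}
\tau\big(\psi(p_0)+\psi(q_0)\big)<\delta/3,\qquad2\tau<c_0\,\ep^4\delta^{-3}.
\end{equation}
On $M_1\times M_2$ define
$$W(p,q)=u_1(p)+u_2(q)+\ep\,\phi\big(X(p)-X(q)\big)+\tau\big(\psi(p)+\psi(q)\big).$$
All terms are non-negative, and $\psi$ has compact sublevel sets. Hence $W$ attains its minimum at some $(p,q)$, and $W(p,q)\le W(p_0,q_0)<\delta$. In particular $(p,q)$ is an interior point, and $x=X(p)-X(q)$ satisfies $\phi(x)<\delta/\ep$.

Suppose that $x\ne0$. Then $W$ is $C^2$ near $(p,q)$. Let $\{e_\alpha\}$ and $\{f_\alpha\}$ be the bases of $T_pM$ and $T_qM$ given by Lemma \ref{l3}. Differentiate $W$ twice along each curve $s\mapsto(\exp_pse_\alpha,\exp_qsf_\alpha)$ at $s=0$, and sum over $\alpha$. This gives
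$$\begin{aligned}
0\le{}&\Delta u_1(p)+\Delta u_2(q)+\tau\big(\Delta\psi(p)+\Delta\psi(q)\big)\\
&+\ep\sum_\alpha D^2\phi(x)(e_\alpha-f_\alpha,e_\alpha-f_\alpha)\\
&+\ep\,D\phi(x)\Big(\sum_\alpha B_p(e_\alpha,e_\alpha)-\sum_\alpha B_q(f_\alpha,f_\alpha)\Big).
\end{aligned}$$
The last line vanishes because $X$ is minimal. By (\ref{test}),
$$0\le2\tau-\ep c_0\,\phi(x)^{-3}\le2\tau-c_0\,\ep^4\delta^{-3},$$
which contradicts (\ref{tau}). So $X(p)=X(q)$. The normals $\nu(p)$ and $\nu(q)$ are independent by the choice of $\rho$.
\end{proof}

\section{The Gauss image has no peak points}\label{s4}

Theorem \ref{t1} is a special case of the following statement, whose hypotheses are stable under blow-up.

\begin{thm}\label{t4}
Let $X:M^m\to\R^{m+1}$ be a complete non-flat minimal immersion which does not cross itself, and let $\gamma:M\to N$ be a lift of its Gauss map. If $X$ is proper, or if $|B|$ is bounded, then $\ol{\gamma(M)}$ has no peak point.
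\end{thm}

\begin{proof}
We first find a function $\psi$ as in Proposition \ref{p2}. If $X$ is proper, take $\psi=|X|^2/(2m)$. If $|B|$ is bounded, the Gauss equation bounds the Ricci curvature from below. A complete manifold with Ricci curvature bounded below carries a smooth non-negative proper function with bounded gradient and bounded Laplacian \cite[Chapter I, Theorem 4.2]{sy}, and we take a small multiple of it.

The set $K=\ol{\gamma(M)}$ is connected. It has more than one point because $M$ is not flat. If $K$ had a peak point, Proposition \ref{p1} would give a second one arbitrarily close to it. Their images in $S^m$ would be distinct and not antipodal, hence linearly independent. By Proposition \ref{p2}, $X$ would cross itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $D$ supports $\ol{\gamma(M)}$ at $\xi$ and that (\ref{gar}) holds there. Near $\xi$ write $D=\{f<0\}$ with $|\nabla f(\xi)|=1$. The restriction of $\Hess f(\xi)$ to $\ker df(\xi)$ has eigenvalues $\kappa_1,\dots,\kappa_{m-1}$, so it is admissible. By Lemma \ref{l2}, $\xi$ is a peak point. This contradicts Theorem \ref{t4}.
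\end{proof}

\section{Curvature estimates and Bernstein type theorems}\label{s5}

We say that a compact set $K\subset N$ has \emph{property} (P) if every non-empty closed subset of $K$ has a peak point.

\begin{thm}\label{t5}
Let $K\subset N$ be compact with property {\rm(P)}. There is a constant $C=C(K)$ such that {\rm(\ref{est})} holds for every embedded minimal hypersurface whose Gauss map has a lift with image in $K$. If such a hypersurface is complete, it is a hyperplane.
\end{thm}

\begin{proof}
Suppose that no such constant exists. Then there are hypersurfaces $M_j$ as in the statement and compact balls $\ol{B_{R_j}(p_j)}\subset M_j$ with $R_j|B|(p_j)\to\infty$. Let $q_j$ maximize $(R_j-d(p_j,q))\,|B|(q)$ on this ball. Translate $q_j$ to the origin and dilate by $|B|(q_j)$. This does not change the Gauss map. After the dilation $|B|(q_j)=1$, and $|B|\le2$ on compact intrinsic balls about $q_j$ whose radii tend to infinity.

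On these balls the hypersurfaces are locally graphs of uniform size, with uniform bounds for all derivatives. So a subsequence converges smoothly, in the pointed Cheeger--Gromov sense, to a complete minimal immersion $X_\infty:M_\infty\to\R^{m+1}$ with $|B|\le2$ everywhere and $|B|=1$ at the base point. The lifts are uniformly Lipschitz with values in $K$, so a further subsequence converges to a lift $\gamma_\infty:M_\infty\to K$.

The limit does not cross itself. Indeed, a transverse intersection of two small discs in $M_\infty$ would persist for large $j$, giving two points of $M_j$ with the same position and different normals. By Theorem \ref{t4}, the non-empty closed subset $\ol{\gamma_\infty(M_\infty)}$ of $K$ has no peak point. This contradicts (P).

For complete $M$, let $R\to\infty$ in (\ref{est}).
\end{proof}

\begin{rem}
Taking $K=\ol{\gamma(M)}$ shows what remains of Theorem \ref{t1} for an arbitrary complete embedded non-flat $M$. The closure of its Gauss image contains a non-empty closed set that no domain supports as in (\ref{gar}).
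\end{rem}

We now list sets with property (P). As in \cite{jxy,ya}, put $S^{m-2}=\{x\in S^m:x_1=x_2=0\}$ and write
$$(x_1,x_2)=(r\cos\theta,r\sin\theta).$$
The longitude $\theta$ is a single-valued function on the universal cover of $S^m\setminus S^{m-2}$.

\begin{pro}\label{p3}
A compact set $K$ has property {\rm(P)} in each of the following cases.
\begin{enumerate}
\item[(a)] A neighborhood of $K\subset S^m$ carries a $C^2$ function with admissible Hessian.
\item[(b)] $K$ lies in an open set $D\subset S^m$ with smooth non-empty boundary on which $\sigma_1(\kappa),\dots,\sigma_{m-2}(\kappa)\ge0$.
\item[(c)] $K\subset S^3$ is disjoint from a closed immersed minimal surface.
\item[(d)] $K$ lies in the universal cover $N$ of $S^m\setminus S^{m-2}$.
\end{enumerate}
\end{pro}

\begin{proof}
Each hypothesis passes to closed subsets, so it suffices to find one peak point of a non-empty $K$. In case (a), take a maximum point of the function on $K$.

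In cases (b) and (c), let $\Sigma$ be $\partial D$ or the minimal surface. We argue as in Frankel's theorem \cite{fr}. Let $\xi\in K$ and $\eta\in\Sigma$ realize the distance $d\in(0,\pi)$ between the two sets. Then $\xi=\cos d\ \eta+\sin d\ n$, where $n$ is a unit normal of $\Sigma$ at $\eta$; in case (b) it points into $D$. Let $h$ be the second fundamental form of $\Sigma$ with respect to $n$.

The space $T=T_\eta\Sigma$ is also a subspace of $T_\xi S^m$. Let $\Pi:T_\xi S^m\to T$ be the orthogonal projection, and for small $v$ define
$$f(\exp_\xi v)=\big\langle\exp_\xi v,\ \exp^\Sigma_\eta\Pi v\big\rangle ,$$
using the inner product of $\R^{m+1}$. On $K$ we have $f\le\cos d=f(\xi)$. At $\xi$ we have $df(v)=\langle v,\eta\rangle$, so $df\ne0$ and $\ker df=T$. For $v\in T$, differentiating twice along the two geodesics gives
$$\Hess f(v,v)=2(1-\cos d)|v|^2+\sin d\ h(v,v).$$
In both cases $\sigma_1(h),\dots,\sigma_{m-2}(h)\ge0$. By Lemma \ref{l1} this form on $T$ is admissible, and Lemma \ref{l2} applies.

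In case (d) we use the function $\theta+\arcsin(c/r)$ of \cite{jxy,ya}, with $0<c<\min_Kr$. Let $b$ be its maximum on $K$, attained at $\xi$. At points of $K$ near $\xi$,
$$\arcsin(c/r)\le b-\theta<\pi/2 .$$
Hence $F=-r\sin(b-\theta)$ satisfies $F\le-c=F(\xi)$ at these points. Locally $F$ is the restriction of a linear function to the sphere, so $\Hess F(\xi)=-F(\xi)g=cg$ is positive definite.
\end{proof}

Theorem \ref{t2} and Corollary \ref{c1} follow from Theorem \ref{t5} and cases (a) and (c). Case (b) gives the following counterpart of Corollary \ref{c1} in all dimensions.

\begin{cor}\label{c2}
Let $D\subset S^m$ be an open set with smooth non-empty boundary on which $\sigma_1(\kappa),\dots,\sigma_{m-2}(\kappa)\ge0$. A complete embedded minimal hypersurface whose Gauss image lies in a compact subset of $D$ is a hyperplane.
\end{cor}

To deduce Theorem \ref{t3} from case (d), we must show that the longitude is bounded. From here on $r$ and $\theta$ also denote their compositions with $\gamma$. The usual Caccioppoli inequality for the equation $\Div(r^2\nabla\theta)=0$ of \cite{ya} is not enough for this. We use instead an identity which holds for Gauss maps, and which can be localized to any interval of values of $\theta$.

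\begin{pro}\label{p4}
Let $M^m$ be a complete minimal hypersurface immersed in $\R^{m+1}$, on which $r\ge c>0$ and $\theta$ is single-valued. There is $\ep_0=\ep_0(m,c)>0$ such that for all $p\in M$ and $R>0$,
\begin{equation}\label{slab}
\Vol\big\{q\in B_R(p):\ |\theta(q)-\theta(p)|<1\big\}\ge\ep_0R^m .
\end{equation}
\end{pro}

\begin{proof}
Let $X_1,X_2$ be the first two coordinates of $X$, and $\nu_1,\nu_2$ those of $\nu$. With $A=d\nu$ we have
$$\Delta X_a=0,\qquad\Hess X_a=-\nu_aA,\qquad\nabla\nu_a=A\nabla X_a .$$
Consider the vector field
$$Z=\langle\nabla X_2,\nabla\theta\rangle\nabla X_1-\langle\nabla X_1,\nabla\theta\rangle\nabla X_2 .$$
It satisfies $\langle Z,\nabla\theta\rangle=0$ and $|Z|\le2|\nabla\theta|$. In its divergence the terms containing $\Hess\theta$ cancel, and so
$$\begin{aligned}
\Div Z&=\Hess X_2(\nabla X_1,\nabla\theta)-\Hess X_1(\nabla X_2,\nabla\theta)\\
&=\langle\nu_1\nabla\nu_2-\nu_2\nabla\nu_1,\nabla\theta\rangle=r^2|\nabla\theta|^2 .
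\end{aligned}$$
Thus $\Div(\chi(\theta)Z)=\chi(\theta)r^2|\nabla\theta|^2$ for every smooth function $\chi$. Take $\chi\ge0$, multiply by $\eta^2$ with $\eta$ Lipschitz and compactly supported, integrate by parts, and apply the Cauchy--Schwarz inequality. Letting $\chi$ increase to the characteristic function of an open interval $I$, we obtain
\begin{equation}\label{cac}
\int_{\{\theta\in I\}}\eta^2|\nabla\theta|^2*1\le16c^{-4}\int_{\{\theta\in I\}}|\nabla\eta|^2*1 .
\end{equation}

We finish with De Giorgi's iteration. By scaling, assume $R=1$. Put $s_j=\frac12+2^{-j-1}$ and
$$E_j=\big\{q\in B_{s_j}(p):\ |\theta(q)-\theta(p)|<s_j\big\},\qquad V_j=\Vol(E_j).$$
Let $\zeta_j$ equal $1$ on $[0,s_{j+1}]$, vanish on $[s_j,\infty)$, and be linear in between. Put
$$\eta=\zeta_j(d(p,\cdot)),\qquad w=\eta\,\zeta_j(|\theta-\theta(p)|).$$
The Michael--Simon inequality \cite{ms} states that $\|w\|_{L^{m/(m-1)}}\le C(m)\|\nabla w\|_{L^1}$ for compactly supported Lipschitz functions on $M$. Together with H\"older's inequality and (\ref{cac}), it gives
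$$V_{j+1}^{\frac{m-1}m}\le C\,2^j\Big(V_j+\int_{E_j}\eta|\nabla\theta|*1\Big)\le C(m,c)\,4^j\,V_j .$$
Since $m/(m-1)>1$, this recursion forces $V_j\to0$ if $V_0$ is less than a constant $\ep_0(m,c)$. But all the sets $E_j$ contain a fixed neighborhood of $p$. Hence $V_0\ge\ep_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We have $r\ge c>0$ on $M$. Since $H^1(M;\R)=0$, the pull-back of $d\theta$ is exact. So the Gauss map lifts to the universal cover $N$ of $S^m\setminus S^{m-2}$.

By assumption, $\Vol\{|X|<R\}\le\Lambda R^m$ for some $\Lambda$ and all large $R$. Suppose that the values of $\theta$ at points $p_1,\dots,p_k$ differ pairwise by at least $2$. The corresponding sets in (\ref{slab}) are disjoint, and they lie in $\{|X|<R+\max_i|X(p_i)|\}$. Letting $R\to\infty$ gives $k\ep_0\le\Lambda$. Therefore $\theta$ is bounded, and the lifted Gauss image lies in a compact subset of $N$. By Proposition \ref{p3}(d) and Theorem \ref{t5}, $M$ is a hyperplane.
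\end{proof}

\section{Appendix}

We first show that $m-2$ cannot be replaced by $m-3$ in Theorem \ref{t1}. Let $m\ge3$, and let $M$ be the product of a catenoid in $\R^3$ with $\R^{m-2}$. Then $\ol{\gamma(M)}$ is a great $2$-sphere. In suitable normal coordinates $y$ about one of its points it is the $(y_1,y_2)$-plane, and it is supported there by the domain
$$\Big\{2y_m<\ep(y_1^2+y_2^2)-\sum_{i=3}^{m-1}y_i^2\Big\}.$$
The principal curvatures at the origin are $(-\ep,-\ep,1,\dots,1)$. For small $\ep>0$ they satisfy $\sigma_1,\dots,\sigma_{m-3}>0$.

Next, the hypothesis on $H^1$ in Theorem \ref{t3} and the compactness in Corollary \ref{c2} are both needed. For $m\ge8$ the cone $(m-2)|x|^2=|y|^2$ in $\R^2\times\R^{m-1}$ is area-minimizing \cite{la}. The Hardt--Simon leaf \cite{hs} on the side $(m-2)|x|^2>|y|^2$ has the form $|x|=f(|y|)$, where
$$\frac{f''}{1+f'^2}+\frac{(m-2)f'}{t}=\frac1f,\qquad f'(0)=0,\qquad f(t)>\frac t{\sqrt{m-2}} .$$
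The equation gives $f''>0$ where $f'=0$, and $f''<0$ where $f'=(m-2)^{-1/2}$. So $f'$ stays in $[0,(m-2)^{-1/2})$, and by the lower bound for $f$ it takes every value in this interval. The Gauss image is therefore the open tube
$$D=\Big\{r^2>\frac{m-2}{m-1}\Big\}.$$
The principal curvatures of $\partial D$ are $-(m-2)^{-1/2}$ once and $(m-2)^{1/2}$ with multiplicity $m-2$. They satisfy $\sigma_1,\dots,\sigma_{m-3}>0$ and $\sigma_{m-2}=0$. The leaf is properly embedded, has Euclidean volume growth, and is diffeomorphic to $S^1\times\R^{m-1}$.

Finally, for $m\ge3$ there are connected compact convex supporting sets which meet every great $S^{m-2}$. No longitude function is defined on such a set, so the results of \cite{jxy,ya,di,so} do not apply to it, while Theorem \ref{t2} does.

To construct one, divide the equator $\{x_{m+1}=0\}$ into $m+1$ spherical simplices by radial projection of a regular simplex. The walls lie in distinct great spheres, and no wall contains an antipodal pair. So their union contains no closed $(m-2)$-dimensional hemisphere. By compactness, if $E$ is the complement in the equator of a sufficiently thin open neighborhood of the walls, then $E$ meets every such hemisphere of the equator. Let $K$ be the union of the meridian arcs joining $E$ to the south pole.

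A great $S^{m-2}$ either contains the south pole, or its part in $\{x_{m+1}\le0\}$ projects along meridians onto a set containing a closed $(m-2)$-dimensional hemisphere of the equator. In both cases it meets $K$. On the other hand, $E$ is a disjoint union of $m+1$ compact sets, each lying in an open hemisphere. So some smooth function $h$ on $S^m$ is strictly convex near $E$. Since $\Hess x_{m+1}=-x_{m+1}\,g$, the function $x_{m+1}+\tau h$ is strictly convex on a neighborhood of $K$ for small $\tau>0$.

\begin{thebibliography}{99}

\bibitem{an} B. Andrews: Noncollapsing in mean-convex mean curvature flow. Geom. Topol. {\bf 16} (2012), 1413--1418.

\bibitem{aj} R. Assimos and J. Jost: The geometry of maximum principles and a Bernstein theorem in codimension 2. arXiv:1811.09869.

\bibitem{br} S. Brendle: Embedded minimal tori in $S^3$ and the Lawson conjecture. Acta Math. {\bf 211} (2013), 177--190.

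\bibitem{di} Q. Ding: A Bernstein type theorem for minimal hypersurfaces via Gauss maps. J. Funct. Anal. {\bf 278} (2020); arXiv:1803.07132.

\bibitem{fr} T. Frankel: On the fundamental group of a compact minimal submanifold. Ann. of Math. {\bf 83} (1966), 68--73.

\bibitem{go} W. B. Gordon: Convex functions and harmonic maps. Proc. Amer. Math. Soc. {\bf 33} (1972), 433--437.

\bibitem{hs} R. Hardt and L. Simon: Area minimizing hypersurfaces with isolated singularities. J. Reine Angew. Math. {\bf 362} (1985), 102--129.

\bibitem{il} H. Ishii and P.-L. Lions: Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{jxy} J. Jost, Y. L. Xin and L. Yang: The regularity of harmonic maps into spheres and applications to Bernstein problems. J. Differential Geom. {\bf 90} (2012), 131--176.

\bibitem{la} H. B. Lawson: The equivariant Plateau problem and interior regularity. Trans. Amer. Math. Soc. {\bf 173} (1972), 231--249.

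\bibitem{ms} J. Michael and L. Simon: Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$. Comm. Pure Appl. Math. {\bf 26} (1973), 361--379.

\bibitem{mo} J. Moser: On Harnack's theorem for elliptic differential equations. Comm. Pure Appl. Math. {\bf 14} (1961), 577--591.

\bibitem{ne} R. W. Neel: A martingale approach to minimal surfaces. J. Funct. Anal. {\bf 256} (2009), 2440--2472.

\bibitem{os} R. Osserman: Proof of a conjecture of Nirenberg. Comm. Pure Appl. Math. {\bf 12} (1959), 229--232.

\bibitem{rv} E. A. Ruh and J. Vilms: The tension field of the Gauss map. Trans. Amer. Math. Soc. {\bf 149} (1970), 569--573.

\bibitem{sy} R. Schoen and S.-T. Yau: Lectures on differential geometry. International Press, 1994.

\bibitem{so} B. Solomon: On the Gauss map of an area-minimizing hypersurface. J. Differential Geom. {\bf 19} (1984), 221--232.

\bibitem{sw} E. M. Stein and G. Weiss: On the theory of harmonic functions of several variables I. Acta Math. {\bf 103} (1960), 25--62.

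\bibitem{ya} L. Yang: Curvature estimates for minimal hypersurfaces via generalized longitude function. arXiv:1307.1936.

\end{thebibliography}

\end{document}
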